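# The Computable Part of the Type Set

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine exactly which properties of the type set of a finitely generated variety are decidable, and show that all the others are undecidable already for idempotent algebras. We also show that the occurrence of each of the types **2**, **3**, **4**, **5** is undecidable for three-element algebras.

## 1 Introduction

For a finite algebra $\mathbf A$ with finitely many basic operations, put $T(\mathbf A)=\mathrm{typ}\{V(\mathbf A)\}$. Wood [10], adapting a construction of McKenzie for type **3**, proved that $\mathbf 4\in T(\mathbf A)$ is undecidable. McKenzie and Wood [4] proved the same for each of **2**, **3**, **4**, **5**. Other properties of $T(\mathbf A)$, such as omitting **1**, are decidable (see [1, 2]). We locate the boundary.

Order the types by $\mathbf 1<\mathbf 2<\mathbf 3$ and $\mathbf 1<\mathbf 5<\mathbf 4<\mathbf 3$. For a set $S$ of types, put
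$$\mathrm{cl}(S)=\begin{cases}S&\text{if }S\subseteq\{\mathbf 1,\mathbf 2\},\\ \{i: i\ge k\text{ for some }k\in S\}&\text{otherwise.}\end{cases}$$

**Theorem 1.1** *A property of $T(\mathbf A)$ is decidable from $\mathbf A$ if and only if it depends only on $\mathrm{cl}(T(\mathbf A))$. Every other property is undecidable even for idempotent algebras with one basic operation of fixed arity.*

The negative half comes from a construction that prescribes the entire type set.

**Theorem 1.2** *Let $S\not\subseteq\{\mathbf 1,\mathbf 2\}$. From counter machines $\mathcal M_i$, one for each $i\in\mathrm{cl}(S)-S$, we can compute a finite idempotent algebra $\mathbf A$ with*
$$T(\mathbf A)=S\cup\{i:\mathcal M_i\text{ halts}\}.$$
*It has one basic operation, whose arity depends only on $S$.*

For example, no algorithm tells $\{\mathbf 5\}$ from $\{\mathbf 4,\mathbf 5\}$. Nor can one tell $\{\mathbf 4\}$ from $\{\mathbf 3,\mathbf 4\}$, so the type set is not computable even for idempotent congruence join-semidistributive varieties.

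The algebras of [10] grow with the machine. A second construction brings their size down to the least possible.

**Theorem 1.3** *For each $i\in\{\mathbf 2,\mathbf 3,\mathbf 4,\mathbf 5\}$, the problem whether $i\in T(\mathbf A)$ for three-element $\mathbf A$ is many-one equivalent to the halting problem. For two-element $\mathbf A$, the set $T(\mathbf A)$ is computable.*

Several ingredients are borrowed. Absorbing elements and flat semilattices are used as in McKenzie [3], and extra operations spoil an unwanted type as in [10]. Moore [6] encoded counter machines in finite algebras. Our bundles are modelled on Polin's algebra [7]. Playing one reachability condition against another is the idea behind the undecidability of Datalog containment [9].

## 2 How do Counter Machines Run on Graphs?

A counter machine $\mathcal M$ has a finite set $Q$ of states, an initial state $q_0$, and three counters that start at zero. An instruction $(q,r,s,q')$ changes the state from $q$ to $q'$ and acts on counter $r$. It adds one if $s=+$, subtracts one from a positive counter if $s=-$, and requires the counter to be zero if $s=0$. A state has either no instruction, or one $+$ instruction, or a $-$ and a $0$ instruction for the same counter.

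Halting is $\Sigma_1$-complete with two counters [5]. We use the third as a clock, incremented before every step of the other two. Thus a machine that does not halt has an unbounded counter.

A *marked graph* is a directed graph with a set of *start* vertices and a set of *end* vertices. We run $\mathcal M$ on it nondeterministically, with configurations $(q;u_1,u_2,u_3)$ in which the $u_r$ are vertices. The initial configurations are $(q_0;u,u,u)$ with $u$ a start vertex. A $+$ instruction moves $u_r$ forward along an arc, a $-$ instruction moves it backward, and a $0$ instruction requires $u_r$ to be a start vertex. We say that $\mathcal M$ *overflows* if some reachable configuration contains an end vertex.

**Lemma 2.1**

1. *If $\mathcal M$ halts, then for large $m$ it does not overflow on the path $0\to1\to\dots\to m$ with start $0$ and end $m$.*
2. *If $\mathcal M$ does not halt, it overflows on every marked graph that has a directed walk from a start vertex to an end vertex.*

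Proof: For (1), take $m$ greater than every counter value in the computation. The only run on the path is then the actual computation. For (2), let $u_0,\dots,u_m$ be the walk. Represent the number $t$ by $u_t$, and follow the computation until some counter first equals $m$. •

## 3 How are Types Computed?

Let $\alpha\prec\beta$ be a prime quotient of a finite algebra $\mathbf B$. A map *collapses* a set if it sends it into one $\alpha$-class. We write $\mathbf B|_F$ for the algebra induced on $F$ by the polynomials that preserve $F$. We use these facts from Hobby and McKenzie [2, Chapters 2, 4–6].

**(T1)** Each $(\alpha,\beta)$-minimal set $U$ is the range of a unary polynomial $e=e\circ e$. A unary polynomial that does not collapse a trace in $U$ is a polynomial isomorphism of $U$ onto a minimal set, and sends that trace onto a trace. The congruence $\beta$ is the transitive closure of $\alpha$ together with the squares of the traces.

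**(T2)** The type is that of the minimal algebra $(\mathbf B|_N)/\alpha$, for any trace $N$. Perspective prime quotients have the same type. Factoring by a congruence below $\alpha$ preserves the type.

**(T3)** In type **2**, some polynomial is a Maltsev operation on $N$. In types **3** and **4**, $|N|=2$ and polynomials induce meet and join on $N$. In type **5**, some binary polynomial is idempotent on $N$ and induces a semilattice operation on the two-element set $N/\alpha$.

**(T4)** If $F$ is a class of a congruence $\rho$, restriction to $F$ is a lattice homomorphism from $[0,\rho]$ onto $\mathrm{Con}\,\mathbf B|_F$.

If a polynomial sends one tuple from a trace $N\subseteq U$ into $N$, its composite with $e$ preserves $N$. We use this without comment.

By (T2), $T(\mathbf A)$ is the union of the sets $\mathrm{typ}\{\mathbf B\}$ for $\mathbf B\le\mathbf A^Y$ with $Y$ finite. In particular, $i\in T(\mathbf A)$ is semidecidable. All index sets $Y$ below are finite.

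By Post's classification [8], a two-element algebra is essentially unary, or affine, or a semilattice possibly with constants, or generates a congruence distributive variety. In each case $T(\mathbf A)=\mathrm{typ}\{\mathbf A\}$, in the last by Jónsson's lemma. This proves the second sentence of Theorem 1.3.

Let $\mathbf E_i$ be the algebra on $\{0,1\}$ whose basic operations are the identity map and the following:

| $i$ | **1** | **2** | **3** | **4** | **5** |
|---|---|---|---|---|---|
| operations | none | $x\oplus y\oplus z$ | $\wedge,\ \vee,\ x\oplus y\oplus z$ | $\wedge,\ \vee$ | $\wedge$ |

These algebras are idempotent, $T(\mathbf E_i)=\{i\}$, and $\mathbf E_k$ is a reduct of $\mathbf E_i$ whenever $k\le i$.

### 3.1 Congruence Classes

**Lemma 3.1** *If $F$ is a class of $\rho\in\mathrm{Con}\,\mathbf B$, then $\mathrm{typ}\{\mathbf B|_F\}$ is the set of types of the prime quotients $\alpha\prec\beta\le\rho$ with $\alpha|_F\ne\beta|_F$.*

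Proof: By (T4), the prime quotients of $\mathbf B|_F$ are exactly the restrictions of these quotients. Fix one. By (T1), $F$ contains a trace $N$, lying in a minimal set $U=e(B)$, and $e(F)=U\cap F$.

We claim that $U\cap F$ is minimal in $\mathbf B|_F$. Let $f$ be a polynomial with $f(F)\subseteq U\cap F$ and $f(\beta|_F)\not\subseteq\alpha$. We may assume $f=ef$. Then $f$ fails to collapse some trace contained in $F$, so it maps the minimal set $U'$ of that trace isomorphically onto $U$. This isomorphism and its inverse preserve $\rho$. Hence $f(U'\cap F)=U\cap F$, which proves the claim.

So $N$ is also a trace in $\mathbf B|_F$. Every polynomial preserving $N$ preserves $F$, so the two algebras induced on $N$ coincide. •

**Lemma 3.2** *Let $\rho\in\mathrm{Con}\,\mathbf B$. Suppose that a binary polynomial $x\cdot y$ depends on $y$ only through $y/\rho$, and satisfies $x\cdot x=x$ and $y\cdot(x\cdot y)\mathrel\rho x\cdot y$. Then*
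$$\mathrm{typ}\{\mathbf B\}=\mathrm{typ}\{\mathbf B/\rho\}\cup\bigcup_{F\in B/\rho}\mathrm{typ}\{\mathbf B|_F\}.$$

Proof: The inclusion $\supseteq$ follows from (T2) and Lemma 3.1. For the converse let $\alpha\prec\beta$.

If $\beta\not\le\alpha\vee\rho$, choose $\gamma\ge\alpha\vee\rho$ maximal with $\beta\not\le\gamma$. Then $\gamma\prec\gamma\vee\beta$ is perspective to $\alpha\prec\beta$ and lies above $\rho$.

If $\beta\le\alpha\vee\rho$, take $(x,y)\in\beta-\alpha$. Each map $z\mapsto u\cdot z$ sends $\alpha\vee\rho$ into $\alpha$. Therefore $x'=x\cdot y$ is $\alpha$-related to $x$, and $y'=y\cdot x'$ is $\alpha$-related to $y$. So $(x',y')\in(\beta\wedge\rho)-\alpha$. Choose $\delta\le\beta\wedge\rho$ minimal with $\delta\not\le\alpha$. Then $\delta\wedge\alpha\prec\delta$ is perspective to $\alpha\prec\beta$, and Lemma 3.1 applies. •

The non-indexed product $\mathbf A\otimes\mathbf C$ has universe $A\times C$ and the operation $(a,c)\cdot(a',c')=(a,c')$. It also has each basic operation of either factor, acting on its own coordinate and copying the other coordinate from the first argument. The subalgebras of its powers have the form $\mathbf D\otimes\mathbf E$, with $\mathbf D\le\mathbf A^Y$ and $\mathbf E\le\mathbf C^Y$. Lemma 3.2 gives the familiar formulas
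$$\mathrm{typ}\{\mathbf D\otimes\mathbf E\}=\mathrm{typ}\{\mathbf D\}\cup\mathrm{typ}\{\mathbf E\},\qquad T(\mathbf A\otimes\mathbf C)=T(\mathbf A)\cup T(\mathbf C).\tag{1}$$

### 3.2 Flat Algebras

Many of our algebras have a distinguished element $\bot$. An operation is *absorbing* if it returns $\bot$ whenever some argument is $\bot$. The *support* of a vector is the set of coordinates where it is not $\bot$. A vector is *full* if it has no coordinate $\bot$.

**Lemma 3.3** *If all basic operations of $\mathbf A$ are absorbing and $\mathbf B\le\mathbf A^Y$, then the elements of any trace of type **2**, **3** or **4** in $\mathbf B$ have the same support.*

Proof: Let $a\neq b$ lie in the trace. By (T3) there is a polynomial with $p(a,a)=a$ and $p(a,b)=p(b,a)=b$. Both variables occur in $p$, so the support of $b=p(a,b)$ is contained in that of $a$. Now interchange $a$ and $b$. •

Define the following operations, each with value $\bot$ when its condition fails:
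$$\begin{aligned}d(x,y)&=x&&\text{if }x=y,\\ g_{\mathbf 5}(x,y,z)&=x&&\text{if }x=y\text{ and }x=z,\\ g_{\mathbf 4}(x,y,z)&=x&&\text{if }x=y\text{ or }x=z,\\ g_{\mathbf 3}(x,y,z)&=x&&\text{if }(x=y\iff x=z).\end{aligned}$$
A nontrivial finite algebra is *$j$-flat* if its basic operations are $d$, $g_j$, and possibly some further absorbing operations.

**Lemma 3.4** *If $\mathbf O$ is $j$-flat, then $T(\mathbf O)=\{j\}$.*

Proof: The semilattice operation $d$ excludes types **1** and **2** [2, Theorem 9.10]. Take a prime quotient $\alpha\prec\beta$ of $\mathbf B\le\mathbf O^Y$, and elements $a,b$ of a trace that are not $\alpha$-related. We may assume that $a'=d(a,b)$ is not $\alpha$-related to $a$. Applying $x\mapsto d(a,x)$ gives a trace containing $a$ and $a'$. Here $a'$ is obtained from $a$ by changing some coordinates to $\bot$.

If $j=\mathbf 5$, Lemma 3.3 forces type **5**. If $j=\mathbf 4$, then $d(x,y)$ and $g_{\mathbf 4}(a,x,y)$ are meet and join on $\{a',a\}$. All polynomials preserve the semilattice order, so none interchanges $a$ and $a'$, and the type is **4**. If $j=\mathbf 3$, then $g_{\mathbf 3}(a,x,a')$ interchanges them, and the type is **3**. •

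### 3.3 Bundles

Let $\mathbf O$ be $j$-flat with universe $\{\bot\}\cup X$. Call its basic operations *moves*, and give each a *level* $0$, $1$ or $2$, with $d$ and $g_j$ at level $0$. Let $\mathbf I_0,\mathbf I_1,\mathbf I_2$ be finite algebras on one set $I$. We require that each be a reduct of the next, and that the identity map be a basic operation of each.

The *bundle* of these data has universe $\{\bot\}\cup(X\times I)$. An element $(o,v)$ has *position* $o$ and *value* $v$, and $\bot$ has position $\bot$. For each move $\varphi$ of level $\ell$ and each $n$-ary basic operation $f$ of $\mathbf I_\ell$, there is an operation
$$\varphi_f(x_1,\dots,x_n;\bar y)=\big(\varphi(\mathrm{pos}\,x_1,\mathrm{pos}\,\bar y),\ f(\mathrm{val}\,x_1,\dots,\mathrm{val}\,x_n)\big).$$
This formula applies when the $x_t$ have the same position and the displayed first coordinate is not $\bot$. Otherwise the result is $\bot$.

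Let $\mathbf B$ be a subalgebra of a power of the bundle. Having the same vector of positions is a congruence $\rho$, whose classes we call *fibres*. A fibre with empty support is a singleton. The operation $x\cdot y=d_{\mathrm{id}}(x;y)$ satisfies the hypotheses of Lemma 3.2. With Lemma 3.4 this gives
$$\mathrm{typ}\{\mathbf B\}\subseteq\{j\}\cup\bigcup_F\mathrm{typ}\{\mathbf B|_F\}.\tag{2}$$

Let $F,F'$ be fibres with the same nonempty support. Draw an *arrow* $F\to F'$, labelled $\varphi$, if $x\mapsto\varphi_{\mathrm{id}}(x;\bar y)$ maps $F$ into $F'$ for some $\bar y$ from $B$. The move $d$ gives a loop at $F$. The *level* of $F$ is the greatest level of a move on a closed walk through $F$.

**Lemma 3.5** *Let $F$ have nonempty support $Z$ and level $\ell$. The value vectors of its elements form a subalgebra $\mathbf V\le\mathbf I_\ell^Z$, and $\mathbf B|_F$ is polynomially equivalent to $\mathbf V$.*

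Proof: Arrows preserve values. Hence all fibres in the strong component $\mathcal C$ of $F$ have the same set $V$ of value vectors. Take a closed walk through $F$ with a move $\varphi$ of level $\ell$. Using $\varphi_f$ at that arrow shows that each basic operation $f$ of $\mathbf I_\ell$ preserves $V$ and is induced on $F$ by a polynomial.

Conversely, let the variables of a polynomial $p$ range over $F$. Its results lie in one fibre $F_p$. We prove the following by induction on $p$, whenever $p$ is nonconstant:

- The support of $F_p$ is contained in $Z$.
- If it equals $Z$, then $F_p$ is reachable from $F$.
- If $F_p\in\mathcal C$, then $p$ acts on values as a polynomial of $\mathbf V$.

This is clear for a variable. Let $p=\varphi_f(p_1,\dots,p_n;\bar y)$. Only the positions of $\bar y$ matter, so we may take $\bar y$ constant. Some $p_s$ is then nonconstant, and the first assertion follows.

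If $F_p$ has support $Z$, so does $F_{p_s}$, and $\varphi$ labels an arrow $F_{p_s}\to F_p$. This gives the second assertion.

If $F_p\in\mathcal C$, then $F_{p_s}\in\mathcal C$, so $\varphi$ has level at most $\ell$. All the $p_t$ have the same positions on $Z$. Thus every nonconstant $p_t$ has fibre $F_{p_s}$, and the induction hypothesis applies to it. If $p_t$ is a constant $b$, choose $x\in F_{p_s}$. Then $b\cdot x$ lies in $F_{p_s}$ and has the same values on $Z$ as $b$, so these values form an element of $V$. The third assertion follows. •

## 4 The Algebra $\mathbf A(\mathcal M)$

Fix types $k<i$ and a type $j\in\{\mathbf 3,\mathbf 4,\mathbf 5\}$. We build a bundle $\mathbf A(\mathcal M)$ with $24|Q|+22$ elements, in a signature independent of $\mathcal M$.

### 4.1 The Values

The values will carry type $i$ at level 1 and lose it again at level 2.

**Lemma 4.1** *There are algebras $\mathbf I_0,\mathbf I_1,\mathbf I_2$ on a three-element set, each a reduct of the next, such that*
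$$T(\mathbf I_0)\subseteq\{j,k\},\qquad T(\mathbf I_1)\subseteq\{j,i\},\qquad T(\mathbf I_2)=\{j\}.$$
*Moreover, $\mathbf I_0$ is idempotent, and $\mathbf I_1$ has a subalgebra $\{0,1\}$ term equivalent to $\mathbf E_i$.*

Proof: Take the two-element $j$-flat algebra with moves $d$ and $g_j$ only. Let $\mathbf I_0$ be the bundle over it with $\mathbf E_k$ at every level, and let $\mathbf I_1$ be the bundle with $\mathbf E_i$ at every level. Both have universe $\{\bot,0,1\}$. Adjoin the identity map to both as a basic operation. Their type sets are bounded as claimed by (2) and Lemma 3.5, and the last sentence is immediate.

Obtain $\mathbf I_2$ from $\mathbf I_1$ by adjoining the operations $d$ and $g_j$ of the set $\{\bot,0,1\}$. The operations $d_f$ are absorbing, and
$$(g_j)_f(\bar x;y,z)=g_j\big(u,\,d_{\mathrm{id}}(u;y),\,d_{\mathrm{id}}(u;z)\big),\qquad\text{where }u=d_f(\bar x;x_1).$$
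So $\mathbf I_2$ is term equivalent to a $j$-flat algebra, and Lemma 3.4 applies. •

From now on we rename the element $\bot$ of these three algebras $\infty$, and treat it as an ordinary value. Thus $I=\{0,1,\infty\}$.

### 4.2 The Universe of $\mathbf A(\mathcal M)$

The universe is $\{\bot\}\cup(X\times I)$. The set $X$ consists of the *vertex* positions $\langle a\rangle$, the *arc* positions $\langle a,b\rangle$, the *machine* positions $\langle q;a_1,a_2,a_3\rangle$, and one further position $\top$. Here $q\in Q$ and $a,b,a_r\in\{0,1\}$.

### 4.3 The Operations of $\mathbf A(\mathcal M)$

It suffices to list the moves and their levels. Besides $d$ and $g_j$, we have
$$\begin{aligned}\mathrm{step}(\langle a\rangle,\langle a,b\rangle)&=\langle b\rangle&&\text{(level 0)},\\ \mathrm{back}(\langle1\rangle)&=\langle0\rangle&&\text{(level 1)},\\ \mathrm{key}(x,\top)&=x&&\text{(level 2)}.\end{aligned}$$
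Here and in the next subsection, every result not listed is $\bot$.

### 4.4 The Machine Operations

The remaining moves have level 0:
$$\begin{aligned}\mathrm{init}(\langle0\rangle)&=\langle q_0;0,0,0\rangle,\\ \mathrm{inc}_1(\langle q;a,a_2,a_3\rangle,\langle a,b\rangle)&=\langle q';b,a_2,a_3\rangle&&\text{for an instruction }(q,1,+,q'),\\ \mathrm{dec}_1(\langle q;b,a_2,a_3\rangle,\langle a,b\rangle)&=\langle q';a,a_2,a_3\rangle&&\text{for an instruction }(q,1,-,q'),\\ \mathrm{zero}_1(\langle q;0,a_2,a_3\rangle)&=\langle q';0,a_2,a_3\rangle&&\text{for an instruction }(q,1,0,q'),\\ \mathrm{over}_1(\langle q;1,a_2,a_3\rangle)&=\top.\end{aligned}$$
Counters 2 and 3 have the analogous four moves each.

Every move other than $g_j$ is absorbing, so the algebra of positions is $j$-flat. We let $\mathbf A(\mathcal M)$ be its bundle with the algebras of Lemma 4.1. By (2) and Lemma 3.5,
$$T(\mathbf A(\mathcal M))\subseteq\{i,j,k\}.\tag{3}$$

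## 5 If $\mathcal M$ Halts

**Theorem 5.1** *If $\mathcal M$ halts, then $i\in T(\mathbf A(\mathcal M))$.*

Proof: Choose $m\geq1$ as in Lemma 2.1(1), and put $Y=\{1,\dots,m\}$. For $0\le t\le m$, let $v_t\in\{0,1\}^Y$ consist of $t$ ones followed by zeros. For example, when $m=3$ the path is represented by $000\to100\to110\to111$.

Let $B\subseteq A(\mathcal M)^Y$ contain all vectors that are not full. Let it also contain the vectors with constant value $0$ or constant value $1$ whose positions, read coordinatewise, are one of
$$\langle v_t\rangle\ \ (t\le m),\qquad\langle v_t,v_{t+1}\rangle\ \ (t<m),\qquad\langle q;v_a,v_b,v_c\rangle,$$
where $(q;a,b,c)$ occurs in the computation.

We check that $B$ is a subuniverse. A full result of $\varphi_f$ requires $x_1,\dots,x_n$ to be full. For $d$ and $g_j$ it then has the same position as $x_1$. For the other moves all arguments must be full. The $v_t$ are distinct, with $v_0$ all zeros and $v_m$ all ones. So $\mathrm{step}$ advances along the path, $\mathrm{back}$ returns from its end to its start, and the machine moves follow the computation. There is no overflow, so neither $\mathrm{over}_r$ nor $\mathrm{key}$ has a full result. Finally, the operations of $\mathbf I_1$ preserve $\{0,1\}$.

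The fibre $F$ over $\langle v_0\rangle$ has two elements. It lies on a closed walk consisting of $m$ arrows $\mathrm{step}$ and one arrow $\mathrm{back}$, and no arrow between full fibres is labelled $\mathrm{key}$. So $F$ has level 1. By Lemmas 3.5 and 4.1, $\mathbf B|_F$ is polynomially equivalent to $\mathbf E_i$. By Lemma 3.1, $i\in\mathrm{typ}\{\mathbf B\}$. •

## 6 If $\mathcal M$ doesn't Halt

**Theorem 6.1** *If $\mathcal M$ does not halt, then $T(\mathbf A(\mathcal M))\subseteq\{j,k\}$.*

Proof: Let $\mathbf B\le\mathbf A(\mathcal M)^Y$. By (2) and Lemmas 3.5 and 4.1, it is enough to show that no fibre has level 1. Suppose that $F$ does, and let $Z$ be its support.

Make $\{0,1\}^Z$ a marked graph, with the zero vector $\hat0$ as start and the all-one vector $\hat1$ as end. Draw an arc $u\to v$ if some element of $B$ has position $\langle u(z),v(z)\rangle$ at every $z\in Z$.

Some closed walk through $F$ contains an arrow $\mathrm{back}$, which leads from the fibre over $\langle\hat1\rangle$ to the fibre over $\langle\hat0\rangle$. The walk cannot use $\mathrm{init}$, because no move leads from a machine position or $\top$ to a vertex position. So from this arrow to the next occurrence of $\mathrm{back}$, it consists of loops and arrows $\mathrm{step}$. These yield a walk from $\hat0$ to $\hat1$ in the marked graph.

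By Lemma 2.1(2), $\mathcal M$ overflows on this graph. Apply $\mathrm{init}_{\mathrm{id}}$ to an element over $\langle\hat0\rangle$, follow the overflowing run with the machine operations, and finish with the appropriate $(\mathrm{over}_r)_{\mathrm{id}}$. The result $w\in B$ has position $\top$ throughout $Z$. Now $x\mapsto\mathrm{key}_{\mathrm{id}}(x;w)$ is a loop of level 2 at $F$, a contradiction. •

## 7 The Decidable Properties

We first remove the need for non-idempotent operations.

**Lemma 7.1** *Let $\mathbf A_0$ be an idempotent reduct of $\mathbf A$, and let $\mathbf C$ be an idempotent algebra on $\{0,1\}$. We can compute an idempotent algebra $\mathbf A'$ on $A\times C$ with*
$$T(\mathbf A)\subseteq T(\mathbf A')\subseteq T(\mathbf A)\cup T(\mathbf A_0)\cup T(\mathbf C).$$
*Its signature depends only on the three given signatures.*

Proof: For each basic operation $f$ of $\mathbf A$, and for $f=\mathrm{id}$, adjoin to $\mathbf A_0\otimes\mathbf C$ the idempotent operation
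$$f^*\big((a_1,c_1),\dots,(a_n,c_n),(a,c),(a',c')\big)=\begin{cases}(f(a_1,\dots,a_n),c)&\text{if }c\ne c',\\(a,c)&\text{if }c=c'.\end{cases}$$
A subalgebra of $(\mathbf A')^Y$ has universe $D\times E$, with $D\subseteq A^Y$ and $\mathbf E\le\mathbf C^Y$. Apply Lemma 3.2 to the kernel of the projection onto $E$. The quotient has its types in $T(\mathbf C)$.

Identify a class with $D$. Let $\Delta$ range over the sets $\{y:c(y)\ne c'(y)\}$ with $c,c'\in E$. When the variables range over the class, every subterm of a polynomial has constant $E$-component. So the induced operations are generated by the constants, the operations of $\mathbf A_0$, and the operations
$$f_\Delta(\bar x,u)=f(\bar x)\text{ on }\Delta,\quad u\text{ off }\Delta.$$

The operations $\mathrm{id}_\Delta$ splice two vectors along $\Delta$. By composing them we can splice along any set in the Boolean algebra that the sets $\Delta$ generate. If its atoms are $Y_1,\dots,Y_s$, the induced algebra is therefore polynomially equivalent to a product $\mathbf D_1\otimes\dots\otimes\mathbf D_s$. Here $\mathbf D_t\le\mathbf A^{Y_t}$ if $Y_t$ lies in some $\Delta$, and $\mathbf D_t\le\mathbf A_0^{Y_t}$ otherwise. Formula (1) gives the upper bound.

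For the lower bound, take any $\mathbf D\le\mathbf A^Y$ and let $E$ consist of the two constant vectors. Each class is then polynomially equivalent to $\mathbf D$. •

Proof of Theorem 1.2: Fix $j\in S\cap\{\mathbf 3,\mathbf 4,\mathbf 5\}$. For each $i\in\mathrm{cl}(S)-S$, choose $k\in S$ with $k<i$, and construct $\mathbf A(\mathcal M_i)$ for these $i,j,k$.

Its reduct to the operations $d_f$ and $(g_j)_f$ is idempotent. This reduct is a bundle with moves of level 0 only, so its variety has types in $\{j,k\}$. Apply Lemma 7.1 with this reduct and $\mathbf C=\mathbf E_k$. By (3) and Theorems 5.1 and 6.1, we get an idempotent algebra $\mathbf A'_i$ with $T(\mathbf A'_i)\subseteq S\cup\{i\}$, and $i\in T(\mathbf A_i')$ exactly when $\mathcal M_i$ halts.

By (1), the non-indexed product of all the $\mathbf A'_i$ and all the $\mathbf E_s$ with $s\in S$ has the required type set. It is idempotent, and its signature depends only on $S$. Finally, two idempotent operations $f,g$ generate the same clone as the single operation $f(g(\bar x_1),\dots,g(\bar x_n))$ in disjoint tuples of variables. Iterating leaves one operation. •

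Proof of Theorem 1.1: We first compute $\mathrm{cl}(T(\mathbf A))$. Omitting any one of the sets
$$\{\mathbf 1\},\quad\{\mathbf 1,\mathbf 5\},\quad\{\mathbf 1,\mathbf 2\},\quad\{\mathbf 1,\mathbf 4,\mathbf 5\}$$
is equivalent to the existence of terms satisfying one of a computable list of finite systems of identities [2, Theorems 9.6, 9.8, 9.10, 9.14]. So omitting such a set is semidecidable. Admitting one of its types is also semidecidable, so both are decidable. Also, $T(\mathbf A)$ is empty exactly when $|A|=1$. We can therefore compute the upward closure of $T(\mathbf A)$.

By [2, Theorem 7.2 and Corollary 7.6], $T(\mathbf A)\subseteq\{\mathbf 1,\mathbf 2\}$ if and only if $\mathrm{typ}\{\mathbf A\}\subseteq\{\mathbf 1,\mathbf 2\}$, and likewise for $\{\mathbf 1\}$. Together these tests determine $\mathrm{cl}(T(\mathbf A))$.

If a property does not depend only on the closure, it distinguishes some $S$ from $\mathrm{cl}(S)$. Necessarily $S\not\subseteq\{\mathbf 1,\mathbf 2\}$. Apply Theorem 1.2 with every $\mathcal M_i$ equal to $\mathcal M$. The type set is $\mathrm{cl}(S)$ if $\mathcal M$ halts and $S$ otherwise, so the property is undecidable. •

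## 8 The Three-Element Algebra $\mathbf C(\mathcal M)$

Fix $i\in\{\mathbf 2,\mathbf 3,\mathbf 4,\mathbf 5\}$. Put $j=\mathbf 3$ if $i=\mathbf 5$, and $j=\mathbf 5$ otherwise. The universe of $\mathbf C(\mathcal M)$ is $\{\bot,0,1\}$. Information that was stored in positions will now be spread over coordinates with different roles.

### 8.1 The Operations of $\mathbf C(\mathcal M)$

The set of *tags* is $H=Q\cup\{\mathsf c,\mathsf n,\mathsf e\}$, where the new letters stand for carrier, name and edge. The set of *roles* is the disjoint union $\Lambda=H\cup\{\diamond,*,1,2,3\}$.

Choose an undirected graph on $\Lambda$ with no nontrivial automorphism. Such a graph exists on every finite set of at least six points. Let $\mathcal K$ consist of its edges and all singletons. The *code* of $\lambda\in\Lambda$ is the tuple of bits $([\lambda\in K])_{K\in\mathcal K}$. A role written as an argument of an operation or relation abbreviates a block of $|\mathcal K|$ arguments, which is required to be a code.

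For a tag $h$ and bits $u_r,b$, put
$$\langle h;u_1,u_2,u_3;b\rangle_\lambda=\begin{cases}0&\text{if }\lambda=h,\\1&\text{if }\lambda\in(H\cup\{\diamond\})-\{h\},\\u_r&\text{if }\lambda=r\in\{1,2,3\},\\b&\text{if }\lambda=*.\end{cases}$$
A bit $x$ *has tag $h$ at $\lambda$* if $x=\langle h;x,x,x;x\rangle_\lambda$. It is a *start at $\lambda$* if $x=\langle\mathsf c;0,0,0;x\rangle_\lambda$, and an *end at $\lambda$* if $x=\langle\mathsf c;1,1,1;x\rangle_\lambda$.

The *ordinary* operations follow. Each returns $\bot$ unless all its arguments are bits and its requirements hold.

- $\mathrm{step}(x,y,u,\lambda)=\langle\mathsf c;y,y,y;x\rangle_\lambda$. It requires that $x,y,u$ have tags $\mathsf c,\mathsf n,\mathsf e$ at $\lambda$, and that $x+u=y$ as integers if $\lambda\in\{1,2,3\}$.
- $\mathrm{back}_f(x_1,\dots,x_n,\lambda)=\langle\mathsf c;0,0,0;f(\bar x)\rangle_\lambda$, for each basic operation $f$ of $\mathbf E_i$. It requires every $x_t$ to be an end at $\lambda$.
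- $\mathrm{init}(x,\lambda,\mu)=\langle q_0;x,x,x;0\rangle_\mu$. It requires $x$ to be a start at $\lambda$.

There is also one ordinary operation for each instruction $(q,r,s,q')$. It requires its first argument $w$ to have tag $q$ at $\mu$. The table gives the rest for $r=1$, with $x'=\mathrm{step}(x,y,u,\lambda)$. The other counters are treated analogously.

| $s$ | arguments | further requirements | result |
|---|---|---|---|
| $+$ | $w,x,y,u,\lambda,\mu$ | $x'\ne\bot$; $w=x$ if $\mu=1$ | $\langle q';x',w,w;0\rangle_\mu$ |
| $-$ | $w,x,y,u,\lambda,\mu$ | $x'\ne\bot$; $w=x'$ if $\mu=1$ | $\langle q';x,w,w;0\rangle_\mu$ |
| $0$ | $w,x,\lambda,\mu$ | $x$ is a start at $\lambda$; $w=x$ if $\mu=1$ | $\langle q';w,w,w;0\rangle_\mu$ |

The *alarms* are the following relations on bits.

- **(A1)** For each $q\in Q$ and $r\in\{1,2,3\}$: $w$ has tag $q$ at $\mu$, $x$ is an end at $\lambda$, and $w=x$ if $\mu=r$.
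- **(A2)** For each two distinct tags $h,h'$: $x$ has tag $h$ at $\lambda$ and tag $h'$ at $\mu$.
- **(A3)** For each tag $h$ and $K\in\mathcal K$: $x$ has tag $h$ at $\lambda$, and $x=[\mu\in K]$.

For each alarm $R$ there is an operation $\tau_R(x,y,z,\bar c)$, equal to $\tau(x,y,z)$ if $\bar c\in R$ and to $\bot$ otherwise. If $j=\mathbf 3$, then $\tau$ is the ternary discriminator on $\{\bot,0,1\}$. If $j=\mathbf 5$, then $\tau=g_{\mathbf 5}$, and all operations of $\mathbf C(\mathcal M)$ are absorbing.

Let $\mathbf B\le\mathbf C(\mathcal M)^Y$ and $Z\subseteq Y$. A *frame on $Z$* is a $\mathcal K$-indexed tuple from $B$ that gives a code at every $z\in Z$. An element *has tag $h$ on $Z$* if, for some frame on $Z$, it has tag $h$ at the coded role in every coordinate of $Z$. Starts and ends on $Z$ are defined in the same way. Call $Z$ *alarmed* if some tuple from $B$ satisfies one fixed alarm throughout $Z$.

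### 8.2 If $\mathcal M$ Halts

**Theorem 8.1** *If $\mathcal M$ halts, then $i\in T(\mathbf C(\mathcal M))$.*

Proof: Take $m$ and $v_0,\dots,v_m$ as in Section 5, and put $u_t=v_{t+1}-v_t$. Let $Y$ have $m$ coordinates of each role $1,2,3$ and one coordinate of every other role. Let $\chi_K$ be the indicator of the coordinates with role in $K$. Using the bracket notation coordinatewise, let $B$ consist of all vectors that are not full, the $\chi_K$ for $K\in\mathcal K$, and the *tagged* vectors
$$x_t^b=\langle\mathsf c;v_t,v_t,v_t;b\rangle,\quad\langle\mathsf n;v_t,v_t,v_t;0\rangle,\quad\langle\mathsf e;u_t,u_t,u_t;0\rangle,\quad\langle q;v_{a_1},v_{a_2},v_{a_3};0\rangle.$$
Here $b\in\{0,1\}$, and $(q;a_1,a_2,a_3)$ occurs in the computation. Each tagged vector equals $1$ at $\diamond$ and on at least two other roles.

We claim that $(\chi_K)_{K\in\mathcal K}$ is the only frame on $Y$. In any such frame, the entries indexed by singletons are the indicators of a partition of $Y$ into $|\Lambda|$ nonempty parts. One part contains the coordinate $\diamond$. The other $|\Lambda|-1$ parts are given by disjoint $\chi_K$ with $\diamond\notin K$, so they are precisely the other single roles. Thus the frame assigns roles by permuting the actual ones. An entry indexed by an edge is then the indicator of exactly two roles. It cannot be tagged, so it is $\chi_K$ for an edge $K$. The permutation is therefore a graph automorphism, hence the identity.

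It follows that each tagged vector has only its displayed tag on $Y$, and each $\chi_K$ has none. As there is no overflow, $Y$ is not alarmed, so no $\tau_R$ has a full result.

A full result of an ordinary operation requires full arguments. The equation $v_a+u_t=v_{a'}$ holds only for $a=t$ and $a'=t+1$. So the full results of $\mathrm{step}$ send $x_t^b$ to $x_{t+1}^b$. Those of $\mathrm{back}_f$ send $x_m^{b_1},\dots,x_m^{b_n}$ to $x_0^{f(\bar b)}$. The remaining operations follow the computation. Hence $B$ is a subuniverse.

Let $\rho$ identify all vectors that are not full, and identify $x_t^0$ with $x_t^1$ for each $t$. No requirement concerns the $*$-coordinate of a carrier, and this coordinate affects only the $*$-coordinate of a resulting carrier. So $\rho$ is a congruence.

On its class $F=\{x_0^0,x_0^1\}$, every operation of $\mathbf E_i$ is induced by $m$ steps followed by $\mathrm{back}_f$. Conversely, in a polynomial preserving $F$, all subterms have full results on $F$. Its $*$-coordinate is therefore computed from constants and operations of $\mathbf E_i$. Thus $\mathbf B|_F$ is polynomially equivalent to $\mathbf E_i$, and Lemma 3.1 applies. •

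### 8.3 If $\mathcal M$ doesn't Halt

**Theorem 8.2** *If $\mathcal M$ does not halt, then $T(\mathbf C(\mathcal M))\subseteq\{\mathbf 1,j\}$.*

Assume that $\mathcal M$ does not halt, and fix $\mathbf B\le\mathbf C(\mathcal M)^Y$.

**Lemma 8.3** *If a binary polynomial $p$ of $\mathbf B$ depends on both variables and $p(a,a)=a$, then the support $Z$ of $a$ is alarmed.*

Proof: Suppose not. Write $p$ as a term with constants, and evaluate its nodes at $(a,a)$. A result of $\tau_R$ cannot have support containing $Z$. Working down from the root, we see that only ordinary operations occur, and that every node has support containing $Z$. All requirements therefore hold throughout $Z$.

By (A2) and (A3), an element with a tag on $Z$ has no other tag on $Z$, and is not an entry of a frame on $Z$. Every argument place of an ordinary operation either requires a tag or belongs to a frame. So an element with a tag can enter only a place requiring that same tag.

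Choose an occurrence of each variable, and consider the two branches from these leaves to the root. Each node on them has tag $\mathsf c$ or a tag in $Q$. This includes the leaves, since they have the same value $a$ as the root. An operation with a place for a tag in $Q$ has only one such place, and its result again has a tag in $Q$. If $a$ had a tag in $Q$, so would all nodes on both branches, and the branches could not meet.

Hence $a$ has tag $\mathsf c$. Since tags in $Q$ propagate to the root, all nodes on the branches have tag $\mathsf c$. Their operations are $\mathrm{step}$ and $\mathrm{back}_f$. The operation where they meet has two places for $\mathsf c$, so it is some $\mathrm{back}_f$.

Form a marked graph on the elements of $B$ whose supports contain $Z$, using the starts and ends on $Z$. Draw an arc from $x$ to each vertex of the form $\mathrm{step}(x,y,u,\bar\lambda)$ with arguments in $B$. Beginning at the node just found, go up to the root and continue up from one of the two leaves, stopping just before the next $\mathrm{back}_f$. This gives a walk from a start to an end. By Lemma 2.1(2), $\mathcal M$ overflows on the graph.

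Fix one frame $\mu$ on $Z$. By induction along a run, $\mathrm{init}$ and the instruction operations produce an element equal on $Z$ to $\langle q;x_1,x_2,x_3;0\rangle_\mu$ for each reachable configuration $(q;x_1,x_2,x_3)$. Here $\mu$ stays fixed, while each arc, start or end uses its own frame $\lambda$. The overflowing configuration gives (A1) throughout $Z$, a contradiction. •

Proof of Theorem 8.2: Let $\alpha\prec\beta$ have type other than **1**. Take $a,b$ in a trace $N$ with $(a,b)\notin\alpha$. By (T3), both satisfy the hypothesis of Lemma 8.3, so both supports are alarmed.

Case 1: $j=\mathbf 5$. Suppose that the type is not **5**. By Lemma 3.3, $a$ and $b$ have the same support. Let $\bar c$ satisfy an alarm $R$ on it, and put $x\sqcap y=\tau_R(x,y,y,\bar c)$. Then $a\sqcap a=a$ and $b\sqcap b=b$, while $w=a\sqcap b=b\sqcap a$ has strictly smaller support. We may assume $(a,w)\notin\alpha$. Then $x\mapsto a\sqcap x$ maps $N$ onto a trace containing $a$ and $w$, contrary to Lemma 3.3.

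Case 2: $j=\mathbf 3$. Let $\bar c$ satisfy an alarm $R$ on the support of $a$, and let $W$ be the set of all coordinates where it satisfies $R$. The polynomial $r_a(x)=\tau_R(x,x,x,\bar c)$ changes the coordinates outside $W$ to $\bot$, and fixes $a$. Define $r_b$ in the same way for $b$. These two polynomials commute. If both collapsed $\{a,b\}$, then modulo $\alpha$ we would have
$$a\equiv r_a(b)=r_ar_b(b)\equiv r_ar_b(a)=r_b(a)\equiv b.$$
So one of them, say $r_a$, maps $N$ onto a trace whose elements have supports inside $W$. On that trace, $\tau_R(x,y,z,\bar c)$ acts as the coordinatewise discriminator. It therefore satisfies
$$\tau(x,x,y)=\tau(y,x,x)=\tau(y,x,y)=y.$$
Only a trace of type **3** admits such a polynomial. •

Theorems 8.1 and 8.2 reduce halting to the question $i\in T(\mathbf C(\mathcal M))$. That question is semidecidable, so Theorem 1.3 is proved.

**Corollary 8.4** *For each $i\in\{\mathbf 2,\mathbf 3,\mathbf 4,\mathbf 5\}$, it is undecidable whether $i\in T(\mathbf A)$ for six-element idempotent algebras $\mathbf A$.*

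Proof: Apply Lemma 7.1 to $\mathbf C(\mathcal M)$, its reduct with no operations, and $\mathbf E_{\mathbf 1}$. This adds at most type **1**. •

We do not know whether six is the least possible size for idempotent algebras.
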